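\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Disappearance of a flat side]{How a flat side disappears\\ in the $p$-Gauss curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $p$-Gauss curvature flow at the time $T^*$ when a flat side disappears. For large $p$ we prove that a flat side which has left its initial rim, and which disappears well before the body does, shrinks to a point as an ellipsoid of size $(T^*-t)^b$. No symmetry or smoothness of the initial body is assumed. The exponent $b>\frac12$ and the limit profile depend only on $n$ and $p$. We also show that the conclusion is false for general bodies: for every $p>\frac1n$ there are $C^\infty$ convex hypersurfaces whose flat side disappears as a simplex, at a linear rate.
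\end{abstract}

\section{Introduction}

Let $\K_0\subset\R^{n+1}$, $n\ge2$, be a convex body, and let its boundary $\M_0$ move by
\begin{equation}\label{flow}
\p_tX=-K^p\nu ,
\end{equation}
where $K$ is the Gauss curvature and $\nu$ is the outer unit normal. We write $\K_t$ for the body at time $t$, and $T_e$ for its extinction time.

Firey \cite{Fi} proposed the case $p=1$ as a model of a tumbling stone, and asked what shape the stone has just before $T_e$. It becomes round. This was proved for surfaces by Andrews \cite{A99}, and in all dimensions by the work of Guan--Ni \cite{GN}, Andrews--Guan--Ni \cite{AGN} and Brendle--Choi--Daskalopoulos \cite{BCD}.

When $p>\frac1n$ the flow can have an earlier singular time. A flat side of $\M_0$ survives for a while \cite{H,A00}, and then disappears at some time $T^*$. Its boundary, the interface, is a free boundary. Under non-degeneracy conditions on $\M_0$, Daskalopoulos and Hamilton \cite{DH} proved that the interface is smooth for a short time. Smoothness for all $t<T^*$ was obtained for surfaces in \cite{DL04,KLR}, and by Huang, Wang and Zhou \cite{HWZ,HWZ2} for all $n$ and all $p>\frac1n$.

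These estimates hold on intervals $[0,T]$ with $T<T^*$. They leave open Firey's question for the flat side: with what shape, and at what rate, does it disappear? The closest earlier work we know is that of Daskalopoulos and Lee \cite{DL01}, on the regularity at $T^*$ of rotationally symmetric surfaces. The analogous problem for the porous medium equation is the closing of a hole. There, radial holes close self-similarly with an exponent that scaling does not determine \cite{AG,AA}, while non-radial holes can behave quite differently \cite{AABL}.

In this paper we study the question without any symmetry. Assume that $\K_0\subset\{y_{n+1}\ge0\}$, and that $F_0$ has interior points in $\R^n$, where $F_t=\K_t\cap\{y_{n+1}=0\}$. Let $\Gamma_0$ be the boundary of $F_0$ in $\R^n$, and let $T^*=\sup\{t\,|\,F_t\ne\emptyset\}$. The lower part of $\M_t$ is the graph of a convex function $v(\cdot,t)$. Where the slope is small, the equation for $v$ is close to
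\begin{equation}\label{model}
v_t=(\det D^2v)^p .
\end{equation}
It is convenient to measure time by the radius of the ball whose lifetime is $t$,
$$\varrho(t)=\big((np+1)t\big)^{1/(np+1)} .$$
For $\delta\in(0,1)$ we consider two conditions.
\begin{itemize}
\item[(A1)] The body has left the initial rim when the flat side disappears: $\dist(\K_{T^*},\Gamma_0)\ge\delta$.
\item[(A2)] The flat side disappears well before the body: $\varrho(T_e)-\varrho(T^*)\ge\delta$, and $\operatorname{diam}\K_0\le1/\delta$.
\end{itemize}

\begin{theorem}\label{thmA}
For each sufficiently large $p$ there are exponents $a>1$ and $b>\frac12$, with $a-1=np(a-2b)$, and a radially symmetric convex solution
$$\V(y,t)=|t|^a\,\V(|t|^{-b}y,-1),\qquad t<0,$$
of \eqref{model}, which have the following property. For every $\delta$ there is $p_0=p_0(n,\delta)$ such that, if $p\ge p_0$ and {\rm (A1)--(A2)} hold, then $F_{T^*}$ is a single point $y_0$ and:
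\begin{itemize}
\item[(i)] there are an ellipsoid $\mathcal E$ centred at $0$ and constants $C,\kappa>0$ such that
$$d_H\big((T^*-t)^{-b}(F_t-y_0),\ \mathcal E\big)\le C(T^*-t)^\kappa\quad\text{for $t$ near $T^*$};$$
\item[(ii)] there is $A\in GL(n)$ such that, locally uniformly in $\R^n\times(-\infty,0]$,
$$s^{-a}\,v\big(y_0+s^bAy,\ T^*+s|\det A|^{2p}t\big)\to\V(y,t)\quad\text{as }s\to0 .$$
\end{itemize}
Moreover $a\to1$ and $b\to\frac12$ as $p\to\infty$.
\end{theorem}

Here $d_H$ is the Hausdorff distance. Taking $t=0$ in (ii) gives
$$v(y_0+Ay,T^*)=(c+o(1))|y|^{a/b},\qquad a/b>2 .$$
So at time $T^*$ the hypersurface is flat to higher than second order at $y_0$, and that order is the same for all these bodies.

The conditions hold, for instance, when a corner is cut off.

\begin{corollary}\label{corA}
Let $\K$ be a convex body with $0\in\K\subset\{y_{n+1}\ge c_0|y|\}$, $c_0>0$. Cut it by the plane $\{y_{n+1}=s\}$, with $s>0$ small, and discard the tip. If $n\ge3$, assume that the new flat side is uniformly convex. Then this flat side satisfies the conclusions of Theorem \ref{thmA} for all large $p$.
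\end{corollary}

In $\R^3$ this applies to a small truncation of any vertex of any convex polyhedron. Our second theorem holds for all powers, including $p=1$. It shows that Theorem \ref{thmA} does not extend to arbitrary bodies, even smooth ones.

\begin{theorem}\label{thmB}
Let $p>\frac1n$, and let $\K_0$ have a flat side with $T^*<T_e$. Then arbitrarily close to $\K_0$ there is a convex body whose flat side disappears at a point $y_0$ of its initial rim, and for which $(T^*-t)^{-1}(F_t-y_0)$ converges to an $n$-dimensional simplex. If $\M_0$ is $C^\infty$, the new hypersurface can be taken $C^\infty$ and $C^\infty$-close to $\M_0$.
\end{theorem}

Theorem \ref{thmA} is not a complete answer. The threshold $p_0$ is not explicit and depends on $\delta$, so the classical power $p=1$ is not covered. Condition (A2) is a real restriction: it implies $T^*\le(1-\delta^2)^{np+1}T_e$. We expect an ellipsoid for all $p>\frac1n$ under the non-degeneracy conditions of \cite{HWZ}, but we do not prove this.

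As in \cite{S05,HTW,HWZ}, we work with the Legendre transform $u$ of $v$, for which the flat side is a conical singularity at the origin. The reason for taking $p$ large is a separation of scales. In time $\Delta t$ the flat side shrinks by about $\sqrt{\Delta t}$, while the linearized equation diffuses over a distance $\sqrt{p\Delta t}$. Seen at the second scale, the singularity is a line in space-time, and such a line is removable for the heat equation. The caloric polynomials of degree at most two correspond exactly to symmetries of \eqref{model}: time shifts, translations and linear maps. This suggests that any two solutions approach each other, modulo linear maps, as one zooms in. We prove this by a compactness argument of the kind used by Caffarelli \cite{C2} and Savin \cite{S07}. Two points need new arguments. We measure the distance between solutions by time shifts, and we control that distance near the singularity by a barrier made from one of the solutions. No regularity of the interface is used, and the profile $\V$ comes out of the contraction.

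The paper is organized as follows. Section \ref{s2} contains speed estimates, and Section \ref{s3} local estimates that are uniform in $p$. In Section \ref{s4} we show that $u$ is close to a moving paraboloid at all small scales. The contraction is proved in Section \ref{s5}, Theorem \ref{thmA} in Section \ref{s6}, and Theorem \ref{thmB} in Section \ref{s7}.

\medskip
\noindent{\bf Notation.} We write $Q_r=\overline{B_r}\times[-r^2,0]$ and call $\{x=0\}$ the axis. In Sections \ref{s2}--\ref{s5} the constants $C,c$ do not depend on $p$. We use the following facts about convex Aleksandrov solutions; see \cite{C1,C2,Fig}.
\begin{itemize}
\item[(M1)] If $\det D^2U\ge m$ in a convex set $\Omega$, and $0\le U-l\le\eps$ there for an affine function $l$, then $m|\Omega|^2\le C\eps^n$. If $n=2$, then $\det D^2U\ge m>0$ implies that $U$ is strictly convex.
\item[(M2)] If the contact set of $U$ with a supporting plane is not a point, it has no extreme point near which $\det D^2U$ lies between two positive constants.
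\item[(M3)] If $\det D^2U$ is positive and $C^\alpha$ (or smooth) in a compactly contained section, then $U$ has interior $C^{2,\alpha}$ (or $C^\infty$) estimates there.
\end{itemize}

\section{Estimates for the speed}\label{s2}

By Andrews \cite[Theorem 15]{A00}, the flow has a unique viscosity solution starting from any convex body. It is the limit of the smooth uniformly convex solutions whose initial bodies tend to $\K_0$. It obeys the comparison principle, and it depends continuously on $t$ and on $\K_0$.

Let $H(z,t)$ be the support function. For smooth solutions, Chow's Harnack inequality \cite{Ch,A94} says that $t^{np/(np+1)}K^p$ is nondecreasing in $t$ when the normal $z$ is fixed. Since $-\p H/\p\varrho=\varrho^{np}K^p$, this means that
\begin{equation}\label{concave}
H(z,\cdot)\ \text{is a concave function of }\varrho .
\end{equation}
This property passes to viscosity solutions.

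\begin{lemma}\label{speed}
Let $D=\operatorname{diam}\K_0$, $\varrho=\varrho(t)$ and $\varrho_e=\varrho(T_e)$. A smooth solution satisfies
\begin{equation}\label{sp}
\frac{H(z,0)-H(z,t)}{\varrho}\le\varrho^{np}K^p\le\frac{D}{\varrho_e-\varrho}.
\end{equation}
For any solution, the surface area measure $S$ of $\K_t$ satisfies
\begin{equation}\label{area}
\varrho^n\Big(\frac{\varrho_e-\varrho}{D}\Big)^{1/p}dz\le dS\le\varrho^n\Big(\frac{\varrho}{H(z,0)-H(z,t)}\Big)^{1/p}dz .
\end{equation}
The second inequality holds on the open set where $H(z,0)>H(z,t)$.
\end{lemma}

\begin{proof}
By \eqref{concave}, $-\p H/\p\varrho$ lies between the backward and forward difference quotients. This gives \eqref{sp}. Since $dS=K^{-1}dz$, we get \eqref{area} for smooth solutions, and in general by the weak continuity of $S$.
\end{proof}

The next lemma is the usual waiting-time barrier; compare \cite{H,A00,CEI,DS}.

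\begin{lemma}\label{wait}
Let $p>\frac1n$ and $t_0<t_1<T_e$. Suppose that $B_r(y_1)\subset F_{t_0}$, and that $v\le\eps$ in $B_r(y_1)\times[t_0,t_1]$. If $t_1-t_0<c_{n,p}\,r^{2np}\eps^{1-np}$, then $y_1\in F_{t_1}$. Here $c_{n,p}>0$, and $c_{n,p}\ge C^{-p}$ when $p\ge1$.
\end{lemma}

\begin{proof}
Let $\gamma=\frac{2np}{np-1}$. The function $\alpha(t)|y-y_1|^\gamma$ solves \eqref{model} if $\alpha'=\gamma^{np}(\gamma-1)^p\alpha^{np}$. Take $\alpha(t_0)=\eps r^{-\gamma}$. Then $\alpha$ stays finite for the stated time, with $c_{n,p}^{-1}=(np-1)\gamma^{np}(\gamma-1)^p$. Approximate $\K_0$ from outside by smooth bodies. Their lower graphs are subsolutions of \eqref{model}, so they lie below this barrier. Hence so does $v$.
\end{proof}

In particular $T^*>0$, and $F_{T^*}$ has empty interior when $T^*<T_e$.

Define
$$u(x,t)=\max\{x\cdot y-y_{n+1}\ |\ (y,y_{n+1})\in\K_t\}.$$
This is the Legendre transform of $v(\cdot,t)$. For $t\le T^*$ we have $u(0,t)=0$, and the subdifferential of $u(\cdot,t)$ at $0$ is $F_t$. For smooth solutions,
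\begin{equation}\label{dual}
-u_t=\big((1+|x|^2)^q\det D^2u\big)^{-p},\qquad q=\frac{(n+2)p-1}{2p}.
\end{equation}

\begin{lemma}\label{corner}
A body as in Corollary \ref{corA} satisfies {\rm (A1)--(A2)} for all large $p$, with $\delta$ independent of $p$.
\end{lemma}

\begin{proof}
Translate the cutting plane to $\{y_{n+1}=0\}$. For small $s$ the body contains a ball of a fixed radius $r$, so $\varrho_e\ge r$. By \eqref{area}, $\det D^2u\ge c\varrho^n$ in $B_1$ as long as $\varrho\le r/2$. We may assume $c_0\le1$. Since $\K$ is convex and contains the vertex, the truncated body lies in $\{y_{n+1}\ge c_0\dist(y,F_0)\}$. Hence
\begin{equation}\label{cone}
u(x,0)=\max_{y\in F_0}x\cdot y\quad\text{for }|x|\le c_0 .
\end{equation}
If $y\in F_t$, then $0\le u(x,t)-x\cdot y\le Cs$ in $B_{c_0}$, and (M1) gives $\varrho\le Cs$. So $\varrho(T^*)\le r/4$ for small $s$, which proves (A2).

Fix such an $s$. By \eqref{sp}, for small $\varrho$ we have $v\le C\varrho$ on a fixed ball in the interior of $F_0$. Lemma \ref{wait} then gives $\varrho(T^*)\ge c$, with $c$ independent of $p$.

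Suppose (A1) fails along a sequence $p\to\infty$, with $\delta\to0$. A limit $P$ of $u(\cdot,T^*)$ satisfies $\det D^2P\ge c$ in $B_{c_0}$. Also $X\cdot x\le P(x)\le u(x,0)$ for some $X\in\Gamma_0$. Let $e$ be an outer unit normal of $F_0$ at $X$. By \eqref{cone}, $P-X\cdot x$ vanishes on the segment $[0,c_0e]$. This contradicts (M1) if $n=2$. If $F_0$ is uniformly convex, then $P-X\cdot x\le C\dist(x,\R e)^2$ near $c_0e/2$. Applying (M1) in a cylinder of radius $\sqrt\eps$ around the segment gives $\eps^{n-1}\le C\eps^n$, which is false for small $\eps$.
\end{proof}

\section{Local estimates for the dual equation}\label{s3}

Put $t=T^*+\tau/p$. Then \eqref{dual} takes the form
\begin{equation}\label{eq}
w:=-p\,u_\tau=(\psi\det D^2u)^{-p},\qquad \psi(x)=(1+|\Lambda x|^2)^q ,
\end{equation}
where the matrix $\Lambda$ is the identity. We call $w$ the speed. For $h>0$ and $A\in GL(n)$ let
\begin{equation}\label{resc}
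u^{h,A}(x,\tau)=h^{-1}u\big(\sqrt h\,Ax,\ h|\det A|^{-2p}\tau\big).
\end{equation}
This function solves \eqref{eq} with $\Lambda$ replaced by $\sqrt h\,\Lambda A$, and its speed is $|\det A|^{-2p}w$. Note that $(u^{h,A})^{h',A'}=u^{hh',AA'}$. Differentiating \eqref{eq} in $\tau$ gives
\begin{equation}\label{weq}
w_\tau=w\,u^{ij}w_{ij},
\end{equation}
where $(u^{ij})=(D^2u)^{-1}$.

\begin{lemma}\label{interior}
Let $u_k$ be smooth solutions of \eqref{eq} in $\Omega\times(\tau_1,0]$, with powers $p_k\ge1$ and $|\Lambda_k|\le1$. Suppose that their speeds lie between two fixed positive constants, and that they converge locally uniformly to a function which is strictly convex in $x$. Then $D^2u_k$, $(D^2u_k)^{-1}$ and $w_k$ are bounded in $C^\alpha$ on compact subsets of $\Omega\times(\tau_1,0]$, uniformly in $k$. If $p_k$ is constant, all derivatives of $u_k$ are bounded there as well.
\end{lemma}

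\begin{proof}
We follow Pogorelov's argument and check that the constants do not depend on $p$. Drop the index $k$, and let $\mathcal L=u^{ij}\p_{ij}-w^{-1}\p_\tau$ and $f=-\log\psi$. Then
$$\mathcal Lu=n+\tfrac1p,\qquad \mathcal Lu_i=f_i,\qquad \mathcal Lu_{ee}\ge f_{ee}+u^{ik}u^{jl}u_{ije}u_{kle}.$$
Given $(x_0,\tau_0)$, let $l$ be an affine function supporting the limit at that point, and put
$$\zeta=l(x)+s+\sqrt s\,(\tau-\tau_0)-u .$$
Recall that $u$ decreases in $\tau$. So for $s$ small and $k$ large, the set $\{\zeta>0,\ \tau\le\min(\tau_0+s,0)\}$ lies in a small neighbourhood of $(x_0,\tau_0)$. We have $\mathcal L\zeta\ge-C$ there.

On this set maximize $\log\zeta+\log u_{ee}+\frac12|Du|^2$, over points and unit vectors $e$. We may assume that at the maximum $e=e_1$ and $D^2u$ is diagonal. Then $u_{11i}/u_{11}=-\zeta_i/\zeta-u_iu_{ii}$, and
$$0\ge-\frac C\zeta-\frac{\zeta_1^2}{\zeta^2u_{11}}+\sum_{i>1}\frac1{u_{ii}}\Big(\frac{u_{11i}^2}{u_{11}^2}-\frac{\zeta_i^2}{\zeta^2}\Big)+u_{11}-C-\frac C{u_{11}} .$$
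The sum is at least $2\sum_{i>1}u_i\zeta_i/\zeta\ge-C/\zeta$. Hence $\zeta u_{11}\le C$.

So $D^2u$ is locally bounded. Since $\det D^2u\ge c$, its inverse is bounded too, and \eqref{weq} is uniformly parabolic. By the Krylov--Safonov theorem, $w$ is bounded in $C^\alpha$. By (M3), $D^2u$ is bounded in $C^\alpha$ with respect to $x$, and interpolation gives H\"older continuity in $\tau$. For fixed $p$, the higher estimates follow from Schauder theory.
\end{proof}

\begin{corollary}\label{smooth}
Fix $p$. Let $u$ be a locally uniform limit of solutions of \eqref{eq} which are smooth off the axis. Suppose that on each compact set off the axis their speeds eventually lie between two positive constants. If the contact sets of $u(\cdot,\tau)$ with its supporting planes at points of $B_R$ are compact, then $u$ is a smooth solution for $0<|x|<R$.
\end{corollary}

\begin{proof}
A compact contact set which is not a point has an extreme point other than $0$. This is impossible by (M2). So Lemma \ref{interior} applies.
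\end{proof}

Near the axis we use an elliptic comparison.

\begin{lemma}\label{core}
Let $M,p\ge2$, $\rho\le1$ and $\psi\ge1$. Let $U_1,U_2$ be continuous convex functions on $\overline{B_\rho}$, of class $C^2$ for $x\neq0$, with $U_1(0)=U_2(0)$ and
$$\psi\det D^2U_1\ge M^{-1/p},\qquad \psi\det D^2U_2\le(M/|x|)^{1/p}.$$
If $U_1+3\sqrt M\rho^{3/2}/p\le U_2$ on $\p B_\rho$, then $U_1\le U_2$ in $B_\rho$.
\end{lemma}

\begin{proof}
Let $\chi=3\sqrt M|x|^{3/2}/p$. Since $np\ge4$,
$$(\det D^2U_2)^{1/n}-(\det D^2U_1)^{1/n}\le\Big(\frac{M^2}{|x|}\Big)^{\frac1{np}}-1\le\frac{2\sqrt M}{p\,|x|^{1/2}}<(\det D^2\chi)^{1/n}.$$
Hence $\det D^2(U_1+\chi)>\det D^2U_2$. So $U_1+\chi-U_2$ has no interior maximum in $B_\rho\setminus\{0\}$. It is nonpositive at $0$ and on $\p B_\rho$.
\end{proof}

\section{Flatness at small heights}\label{s4}

We call a continuous function $u$ on $Q_2$ \emph{admissible} if the following hold.
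\begin{itemize}
\item It is convex in $x$, and $u\ge0=u(0,\tau)$.
\item The subdifferential of $u(\cdot,0)$ at $0$ has measure zero.
\item Off the axis, $u$ is smooth, $D^2u>0$, and $u$ solves \eqref{eq} with $|\Lambda|\le1$.
\item Off the axis, $w_\tau\ge-w$.
\end{itemize}
The last property gives $|\tau|\,w(x,\tau)\le Cp\,u(x,\tau)$. Hence
\begin{equation}\label{wzero}
w(x,\tau)\to0\quad\text{as }x\to0,\ \text{for each }\tau<0 .
\end{equation}

Let $\eps$ be small and $p\ge1/\eps$. An admissible function is \emph{$\eps$-flat} if, for some $\beta\in\R^n$,
\begin{gather}
\min\{1-\eps,\ |x|/\eps\}\le w\le1+\eps\quad\text{in }Q_2,\label{F1}\\
\big|u(x,0)-\tfrac12|x|^2-\beta\cdot x\big|\le\eps/p\quad\text{in }B_2.\label{F2}
\end{gather}
Since $u\ge0$, we have $|\beta|\le C\eps$. We say that $u$ is \emph{$\eps$-flat at height $h$} if $u^{h,A}$ is $\eps$-flat for some $A$. Such an $A$ is called a \emph{frame}. If $A$ is a frame and $O$ is orthogonal, then $AO$ is a frame.

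\begin{lemma}\label{frames}
Let $u$ be $\eps$-flat, $0<r\le\frac12$ and $\eps\le\eps'\le cr^2$. Suppose that $u^{r^2,G}(\cdot,0)$ is within $\eps'/p$ of $\frac12|x|^2$ plus a linear function, wherever it is defined in $B_1$. Then $|G^TG-I|\le C\eps'/(r^2p)$, and $u^{r^2,G}$ is $C\eps'/r^2$-flat.
\end{lemma}

\begin{proof}
By \eqref{F2}, $u^{r^2,G}(x,0)$ is within $\eps/(r^2p)$ of $\frac12|Gx|^2$ plus a linear function, as long as $r|Gx|\le2$. Take second differences at $0$ in a unit direction $e$, with step $s=\min\{1,2/(r|Ge|)\}$. This gives $s^2\big||Ge|^2-1\big|\le C\eps'/(r^2p)$. So $s=1$, and the first assertion follows. Then $|\det G|^{2p}=1+O(\eps'/r^2)$, and the second assertion follows from \eqref{resc}.
\end{proof}

Thus, for fixed $r$, frames at heights $h$ and $r^2h$ can be chosen with $A_h^{-1}A_{r^2h}=I+O(\eps/p)$. If $u$ is $\eps$-flat at all small heights, then $|A_h^{-1}|\le\mathrm{const}\cdot h^{-1/4}$, and so
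\begin{equation}\label{point}
u(x,0)=o(|x|)\quad\text{as }x\to0 .
\end{equation}

\begin{proposition}\label{flat}
There is $\eps_1=\eps_1(n)>0$ with the following property. Given $M\ge4$ and $\eps>0$, let $p$ be sufficiently large, depending on $n,M,\eps$. Let $u$ be admissible, with
\begin{equation}\label{hyp}
\big|u(x,0)-\tfrac12|x|^2\big|\le\eps_1,\qquad |x|/M\le w\le M\quad\text{in }Q_2 .
\end{equation}
Then $u$ is $\eps$-flat at all small heights $h$, with frames $A_h$ such that $\sqrt hA_h\to0$ as $h\to0$.
\end{proposition}

\begin{proof}
We may assume that $\eps\le\eps_1$ is small.

\emph{Step 1.} We claim that there is $r_0=r_0(n,M,\eps)$ such that, for $p$ large and $r\in[r_0^2,r_0]$, some $u^{r^2,A}$ with $r|A|\le\frac12$ is admissible and satisfies \eqref{F1} and
\begin{equation}\label{rough}
\big|u^{r^2,A}(x,0)-\tfrac12|x|^2\big|\le\eps\quad\text{in }B_2 .
\end{equation}
It suffices to verify this along a subsequence of any sequence $u_k$ with $p_k\to\infty$.

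Since $|\p_\tau u_k|\le M/p_k$, a subsequence converges locally uniformly to a function $P(x)$ with $P\ge0=P(0)$. The Monge--Amp\`ere measure of $u_k(\cdot,0)$ has no atom at $0$, and by \eqref{hyp} its density $\psi_k^{-1}w_k^{-1/p_k}$ converges in $L^1$. Hence $\det D^2P=(1+|\Lambda x|^2)^{-(n+2)/2}$ in $B_2$, for some $|\Lambda|\le1$. If $\eps_1$ is small, (M3) shows that $P$ is smooth and uniformly convex in $B_1$, with bounds depending only on $n$. By Lemma \ref{interior}, $w_k$ converges locally uniformly off the axis to a solution of
\begin{equation}\label{lim}
w_\tau=w\,P^{ij}w_{ij},\qquad |x|/M\le w\le M .
\end{equation}

Let $\Phi>0$ be the Green function of $P^{ij}\p_{ij}$ in $B_{3/4}$ with pole $0$. Since $n\ge2$, it tends to $+\infty$ at $0$. Also $P^{ij}\p_{ij}|x|\ge c/|x|$. So for $\sigma=\sigma(n,M)>0$ small, the function
$$\underline w=\frac{|x|+\sigma(\tau+1)}{2M}$$
is a subsolution of the linear operator $\p_\tau-wP^{ij}\p_{ij}$ off the axis. It lies below $w$ on the parabolic boundary of $B_{1/2}\times(-1,0]$. The maximum principle gives $w+s\Phi\ge\underline w$ for every $s>0$. Letting $s\to0$, we find $w\ge c_M>0$ in $B_{1/2}\times[-\frac12,0]$.

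Equation \eqref{lim} is now uniformly parabolic there. The functions $\pm w+s\Phi$, truncated from above, are viscosity supersolutions of a Pucci equation across the axis. Apply the weak Harnack inequality \cite{W} to them and let $s\to0$. This gives the usual decay of oscillation in the cylinders $Q_r$. So there is $w_0\in[c_M,M]$ with $|w-w_0|\le C_Mr^\alpha$ in $Q_r$ off the axis.

Take $A=w_0^{1/(2np_k)}(D^2P(0))^{-1/2}$, so that $|\det A|^{2p_k}=w_0$. If $r_0$ is small and $k$ is large, then \eqref{rough} holds for $r\in[r_0^2,r_0]$. For any fixed $\rho>0$ and large $k$, we also have $|w_k/w_0-1|\le\eps/2$ in $Q_{C_Mr_0}\cap\{|x|\ge\rho\}$. Here $C_M$ is chosen so that $Q_{C_Mr_0}$ contains the image of $Q_2$ under \eqref{resc}.

It remains to estimate $w_k$ for $|x|\le\rho$. By \eqref{weq}, $u_k^{ij}(w_k)_{ij}\ge-1$. So $w_k+u_k/n$ is a subsolution of $u_k^{ij}\p_{ij}$ in $B_\rho\setminus\{0\}$. By \eqref{wzero},
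$$w_k\le(1+\eps/2)w_0+C\rho^2\le(1+\eps)w_0\quad\text{in }B_\rho$$
when $\rho$ is small. This holds for $\tau<0$, and by continuity for $\tau=0$.

For the lower bound let $\tau\in[-\frac14,0]$. On $\p B_\rho$ we have $u_k(x,\tau-\frac14)-u_k(x,\tau)\ge c_M/(8p_k)$. For small $\rho$, Lemma \ref{core} applies to
$$U_1=u_k(\cdot,\tau)+\xi\cdot x,\qquad U_2=u_k(\cdot,\tau-\tfrac14),\qquad |\xi|=\frac{c_M}{16p_k\rho}.$$
Since the direction of $\xi$ is arbitrary, we obtain $\int_{\tau-1/4}^\tau w_k\ge c_M|x|/(16\rho)$ in $B_\rho$. Then $w_\tau\ge-w$ gives $w_k(x,\tau)\ge c\,c_M|x|/\rho$. If $\rho$ is small compared with $\eps r_0^2$, these bounds give \eqref{F1} for $u_k^{r^2,A}$. The claim is proved.

The new function again satisfies \eqref{hyp}, so we can iterate. For every $h\le r_0^2$ we get a matrix $A_h$ such that $u^{h,A_h}$ satisfies \eqref{F1} and \eqref{rough}. Moreover $\sqrt hA_h\to0$.

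\emph{Step 2.} We improve \eqref{rough} to \eqref{F2}. Let $U_h=u^{h,A_h}(\cdot,0)$. Let $e(h)\le\eps$ be the distance in $L^\infty(B_2)$ from $U_h$ to the convex quadratic polynomials with Hessian determinant $1$. By \eqref{F1}, $f=\det D^2U_h$ satisfies
$$\|f^{1/n}-1\|_{L^n(B_2)}\le C\delta_h,\qquad \delta_h:=\eps/p+h|A_h|^2 .$$
Solve $\det D^2P=1$ in $\{U_h<1\}$ with boundary value $1$. Also solve $\det D^2\phi=|f^{1/n}-1|^n$ there with boundary value $0$. Minkowski's determinant inequality and the comparison principle give $P+\phi\le U_h$ and $U_h+\phi\le P$. By Aleksandrov's estimate, $|U_h-P|\le C\delta_h$.

The difference between $P$ and a best quadratic approximation of $U_h$ solves a linear elliptic equation with smooth coefficients in $B_1$. Hence $|D^3P|\le C(e(h)+\delta_h)$ in $B_{1/2}$. The second order Taylor polynomial $P_2$ of $P$ at $0$ has Hessian determinant $1$, and for small $\vartheta$,
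$$|U_h-P_2|\le C\vartheta^3e(h)+C\delta_h\quad\text{in }B_{4\vartheta}.$$
Let $G=A_h^{-1}A_{\vartheta^2h}$. If $\eps\ll\vartheta^2$, then \eqref{rough} at the two heights shows that $G$ is nearly orthogonal. Comparing \eqref{F1} at the two heights then gives $|\det G|^{2p}=1+O(\eps)$. Therefore
$$e(\vartheta^2h)\le C\vartheta\,e(h)+C\vartheta^{-2}\delta_h .$$
Fix $\vartheta=\vartheta(n)$ with $C\vartheta\le\frac12$. It follows that $e(h)\le C\eps/p$ for all small $h$. If $S$ is the Hessian of the approximating polynomial, then $u^{h/4,A_hS^{-1/2}}$ is $C\eps$-flat. Since $\eps$ is arbitrary, the proposition follows.
\end{proof}

We now apply this to the flow.

\begin{proposition}\label{entry}
Given $\delta$ and $\eps$, let $p$ be sufficiently large, and assume {\rm (A1)--(A2)}. Place the origin at a point of $F_{T^*}$. Then $u(x,T^*+\tau/p)$ is $\eps$-flat at all small heights, with frames such that $\sqrt hA_h\to0$.
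\end{proposition}

\begin{proof}
It suffices to treat a subsequence of any sequence of bodies with $p\to\infty$. In this proof the constants may depend on $\delta$. By \eqref{sp},
$$d_H(\K_t,\K_{t'})\le\delta^{-2}|\varrho(t)-\varrho(t')|\quad\text{for }t,t'\le T^* .$$
So $\delta^3\le\varrho(T^*)\le1/\delta$. Also $\dist(\K_t,\Gamma_0)\ge\delta/2$ for $t\in[T^*/2,T^*]$ when $p$ is large.

For such $t$, the part of $\K_t$ below height $\delta/4$ projects into $F_0$, at distance at least $\delta/4$ from $\Gamma_0$. When $|x|\le\delta^2/4$, the maximum defining $u(x,t)$ is attained in that part. Hence $u(x,0)-u(x,t)\ge\delta|x|/4$. By \eqref{sp}, the smooth approximating solutions satisfy
\begin{equation}\label{macro}
c|x|-o(1)\le-pT^*u_t\le C\quad\text{for }|x|\le\delta^2/4,\ t\in[T^*/2,T^*],
\end{equation}
where $o(1)\to0$ along the approximation.

Pass to a subsequence such that $\K_0\to\K'$, $\K_{T^*}\to\K''$ and $\varrho(T^*)\to\bar\varrho$. Let $H'$ and $H''$ be the support functions of the limits. By \eqref{area}, the surface area measure of $\K''$ is at least $\bar\varrho^{\,n}dz$, so $\K''$ has interior points. The measure equals $\bar\varrho^{\,n}dz$ on $\{H'>H''\}$. It also equals $\bar\varrho^{\,n}dz$ near $-e_{n+1}$, by \eqref{macro} and because $|F_{T^*}|=0$.

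The set $N=\{z\in\mathbb S^n\,|\,H''(z)=0\}$ is a compact convex subset of an open hemisphere. Since $B_\delta\subset F_0$, we have $H'>0$ on $N\setminus\{-e_{n+1}\}$. Applying (M2) in the projective chart of that hemisphere, we conclude that $N=\{-e_{n+1}\}$. So the limit $P$ of $u(\cdot,T^*)$ is positive for $x\ne0$. By (M3) it is smooth and uniformly convex near $0$, and $\det D^2P(0)=\bar\varrho^{\,n}$.

Let $m=(pT^*)^{1/(np+1)}$, so that $m\to\bar\varrho$. The function $u^0=m^{-1}u(x,T^*(1+\tau))$ is a rescaling \eqref{resc} of $u(x,T^*+\tau/p)$. Take $A=(D^2P(0)/\bar\varrho)^{-1/2}$, which has determinant $1$, and fix a small $h$. For large $p$, the function $(u^0)^{h,A}$ satisfies \eqref{hyp} even in $Q_3$, with $M$ independent of $p$. It is smooth off the axis in $Q_2$ by Corollary \ref{smooth}, and $w_\tau\ge-w$ by the Harnack inequality. So it is admissible, and Proposition \ref{flat} applies.
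\end{proof}

\section{A contraction estimate}\label{s5}

We write $d_r(u_1,u_2)\le\eta$ if there is $\xi\in\R^n$ such that, in $Q_r$,
\begin{equation}\label{dist}
u_1(x,\tau)\le u_2(x,\tau-\eta)+\xi\cdot x,\qquad u_2(x,\tau)+\xi\cdot x\le u_1(x,\tau-\eta).
\end{equation}
These inequalities are equalities at $x=0$. They therefore give inclusions between the flat sides.

\begin{lemma}\label{start}
If $u_1,u_2$ are $\eps$-flat and $p|\Lambda_i|^2\le\eps$, with $\eps$ small, then $d_1(u_1,u_2)\le12\eps$.
\end{lemma}

\begin{proof}
For $|x|\ge\eps$ and $\tau\ge-2$ we have $|p(u_i-\frac12|x|^2-\beta_i\cdot x)+\tau|\le3\eps$. So \eqref{dist} holds for $|x|\ge\eps$, with $\xi=\beta_1-\beta_2$ and $\eta=12\eps$, and with $6\eps/p$ to spare. For $|x|\le\eps$ use Lemma \ref{core} with $\rho=\eps$, $M=4$ and $\psi=1$.
\end{proof}

\begin{proposition}\label{contr}
There are constants $\theta,\eps_2\in(0,\frac1{16})$ and $C$, depending only on $n$, with the following property. Let $u_1,u_2$ be $\eps_2$-flat for the same power $p\ge1/\eps_2$, and suppose that
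$$d_1(u_1,u_2)\le\eta\le\eps_2,\qquad p|\Lambda_i|^2\le\eps_2\eta .$$
Then there is a matrix $G$ with $|G-I|\le C\eta/p$ and $d_{2\theta}(u_1,u_2^{1,G})\le\frac14\theta^2\eta$.
\end{proposition}

\begin{proof}
We shall fix $\theta$ and $C$, and verify the conclusion along a subsequence of any sequence of pairs with $\eps_2\to0$. All limits refer to this sequence. Note that $\psi_i^p=1+o(\eta)$.

\emph{Step 1: away from the axis.} By Lemma \ref{interior}, $w_i\to1$ and $D^2u_i\to I$ locally uniformly off the axis. Let
$$\phi=\frac p\eta\,(u_1-u_2-\xi\cdot x).$$
By \eqref{dist}, $|\phi|\le2$ in $Q_1$. Subtracting the logarithms of the two equations, we get $\phi_\tau=a^{ij}\phi_{ij}+o(1)$, where $a^{ij}\to\delta_{ij}$ locally uniformly off the axis. By the Krylov--Safonov theorem, a subsequence converges locally uniformly off the axis to a bounded solution $\phi_\infty$ of the heat equation. Since $n\ge2$, the axis is removable. Hence
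$$\big|\phi_\infty-c_1-\beta\cdot x-\tfrac12x^TSx-(\tr S)\tau\big|\le\tfrac12C_0\theta^3\quad\text{in }Q_{4\theta},$$
where $|c_1|+|\beta|+|S|\le C$ and $C_0=C_0(n)\ge1$. Fix $\theta=1/(24C_0)$.

Let $G=I+\frac\eta{2p}S$. Then $|\det G|^{-2p}=1-\eta\tr S+O(\eta^2)$, and
$$\frac p\eta\,(u_2^{1,G}-u_2)\to\tfrac12x^TSx+(\tr S)\tau\quad\text{off the axis}.$$
Put $\hat u=u_2^{1,G}$, $\hat\xi=\xi+\eta\beta/p$, $U_1=u_1$ and $U_2=\hat u+\hat\xi\cdot x$. For each fixed $\rho>0$, we eventually have
\begin{equation}\label{outer}
\Big|\frac p\eta\,(U_1-U_2)-c_1\Big|\le C_0\theta^3\quad\text{in }Q_{4\theta}\cap\{|x|\ge\rho\}.
\end{equation}
The changes in $x$ and $\xi$ alter $u_2+\xi\cdot x$ by at most $C\eta|x|/p$. Since $w_2\ge|x|/2$, a time shift of size $C\eta$ absorbs them. So, for some $C_1\ge|c_1|+1$,
\begin{equation}\label{crude}
U_1(x,\tau)\le U_2(x,\tau-C_1\eta),\qquad U_2(x,\tau)\le U_1(x,\tau-C_1\eta)\quad\text{in }Q_{1/2}.
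\end{equation}

\emph{Step 2: near the axis.} Let $\gamma=3C_0\theta^3$. We claim that eventually
\begin{equation}\label{claim}
U_1(x,\tau)\le U_2\big(x,\tau-(c_1+\gamma)\eta\big)
\end{equation}
at all points of $Q_{2\theta}$ where $\tau-(c_1+\gamma)\eta\le0$. For $|x|\ge\rho$ this follows from \eqref{outer}, because the speeds tend to $1$.

For $|x|\le\rho$ we use a barrier. Let $\ell(\tau)$ be smooth and nonincreasing, with $\ell(-9\theta^2)=C_1+1$ and $\ell=c_1+\gamma$ for $\tau\ge-4\theta^2$. We can arrange that $|\ell'|\le N$, where $N=N(n)\ge1$. Choose $\rho\le\theta$ with $N\rho\le1$ and $N\rho^2\le C_0\theta^3$. Define
$$Z(x,\tau)=\lambda\,\hat u\big(x,\tau-\ell(\tau)\eta\big)+\hat\xi\cdot x,\qquad\lambda=1-N\eta/p .$$
Eventually $0\le\hat u\le\rho|x|$ in $B_\rho$, and the speed $\hat w$ of $\hat u$ is at least $|x|$ there. We compare $Z$ with $U_1$.
\begin{itemize}
\item At $x=0$ both vanish.
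\item At $\tau=-9\theta^2$, \eqref{crude} gives $Z-U_1\ge\frac\eta p(|x|-N\rho|x|)\ge0$.
\item On $|x|=\rho$, \eqref{outer} gives $Z-U_1\ge\frac\eta p(\ell-c_1-C_0\theta^3-N\rho^2-o(1))\ge0$.
\end{itemize}
Off the axis, since $n\ge2$,
$$-pZ_\tau\le(1+N\eta)\,\hat w<(1+nN\eta)(1-o(\eta))\,\hat w\le(\psi_1\det D^2Z)^{-p}.$$
At a positive maximum of $U_1-Z$ we would have $w_1\le-pZ_\tau$ and $D^2U_1\le D^2Z$. This contradicts the last inequality. So $U_1\le Z$. As $\lambda\hat u\le\hat u$, we obtain \eqref{claim}.

The same argument, with the factor $\lambda$ applied to $u_1$, gives
\begin{equation}\label{claim2}
U_2(x,\tau)\le U_1\big(x,\tau-(\gamma-c_1)\eta\big)
\end{equation}
at the points of $Q_{2\theta}$ where $\tau-(\gamma-c_1)\eta\le0$.

\emph{Step 3: the constant term.} Suppose $c_1+\gamma<0$, and take $\tau=(c_1+\gamma)\eta$ in \eqref{claim}. Then the subdifferential of $U_1(\cdot,\tau)$ at $0$ is contained in that of $U_2(\cdot,0)$. The first contains a ball, since $u_1(x,\tau)\ge|\tau||x|/p$ near $0$. The second has measure zero. This is impossible, so $c_1\ge-\gamma$. In the same way, \eqref{claim2} gives $c_1\le\gamma$. Hence $d_{2\theta}(u_1,u_2^{1,G})\le2\gamma\eta=\frac14\theta^2\eta$.
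\end{proof}

\begin{corollary}\label{iter}
There is $\eps_0=\eps_0(n)>0$ with the following property. Let $p\ge1/\eps_0$. Suppose that $u_1,u_2$ are $\eps_0$-flat, that they are $\eps_0$-flat at all heights $h\le1$, and that $p|\Lambda_i|^2\le\eps_0^2$. Let $A_k$ be frames of $u_1$ at the heights $h_k=\theta^{2k}$, with $A_0=I$ and $A_k^{-1}A_{k+1}=I+O(\eps_0/p)$. Then there are matrices $A_k'$ and $G_k$, with $A_0'=I$, such that $u_2^{h_k,A_k'}$ is $\eps_2$-flat and
\begin{gather}
d_1\big(u_1^{h_k,A_k},u_2^{h_k,A_k'}\big)\le\eta_k:=12\eps_0\,2^{-k},\label{decay}\\
A_{k+1}'=A_k'G_kA_k^{-1}A_{k+1},\qquad|G_k-I|\le C\eta_k/p .\label{rec}
\end{gather}
\end{corollary}

\begin{proof}
For $k=0$ this is Lemma \ref{start}. Given the $k$-th pair, Proposition \ref{contr} provides $G_k$. Its hypothesis on $\Lambda_i$ holds, because $|\Lambda_i|$ is at least halved at each step. Now rescale both functions by \eqref{resc}, with height $\theta^2$ and matrix $R=A_k^{-1}A_{k+1}$. Since $|\det R|^{2p}=1+O(\eps_0)$, we obtain \eqref{decay} for $k+1$.

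Both new functions have speed at most $3$. So by \eqref{decay}, at $\tau=0$ they differ in $B_1$ by at most $3\eta_{k+1}/p$, up to a linear function. As $u_2$ is $\eps_0$-flat at height $4h_{k+1}$, Lemma \ref{frames} shows that $u_2^{h_{k+1},A_{k+1}'}$ is $C\eps_0$-flat. It remains to choose $\eps_0$ with $C\eps_0\le\eps_2$.
\end{proof}

\section{Bernstein theorem and the limit ellipsoid}\label{s6}

Let $\mathcal A$ be the set of functions on $\R^n\times(-\infty,0]$ which solve \eqref{eq} with $\Lambda=0$ off the axis, and which are $\eps_0$-flat at every height $h\in(0,\infty)$. This set is invariant under \eqref{resc}. Its elements satisfy $w_\tau\ge0$, because $w_\tau\ge-w$ holds after rescaling to arbitrarily large heights.

\begin{theorem}\label{bern}
For large $p$ we have $\mathcal A=\{W^{1,G}\,|\,G\in GL(n)\}$, where $W$ is radially symmetric and $\eps_0$-flat. There is $a>1$ such that
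\begin{equation}\label{ss}
W^{h,\alpha(h)I}=W\quad\text{for all }h>0,\qquad\alpha(h)=h^{(1-1/a)/(2np)} .
\end{equation}
Moreover $a\to1$ as $p\to\infty$.
\end{theorem}

\begin{proof}
\emph{Existence.} Apply Lemma \ref{corner} to a rotationally symmetric body. By Proposition \ref{entry}, we get a radial function $u$ which is $\eps$-flat at all small heights. Here $\eps$ is as small as we wish when $p$ is large.

If $A$ is a frame of $u$, so is $OA$ for every orthogonal $O$. By Lemma \ref{frames}, $A^{-1}OA$ is within $C\eps/p$ of an orthogonal matrix. So the singular values of $A$ agree up to a factor $1+O(\eps/p)$. Hence $u$ is $C\eps$-flat with scalar frames $A_h$.

Let $h\to0$. By flatness at larger heights, the functions $u^{h,A_h}$ are locally bounded in $\R^n\times(-\infty,0]$. Their speeds are locally bounded between positive constants off the axis. So a subsequence converges to a radial function $W$, which is smooth off the axis by Corollary \ref{smooth}. The inequalities \eqref{F1} and \eqref{F2} pass to the limit at every height, and they imply \eqref{point}. Thus $W$ is $C\eps$-flat at every height, and $W\in\mathcal A$.

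\emph{Uniqueness.} Let $W'\in\mathcal A$ and fix $h>0$. Apply Corollary \ref{iter} to $W$ and $W'$, rescaled to height $h/h_k$. We obtain flat frames $A,A'$ at height $h$ with $d_1(W^{h,A},W'^{\,h,A'})\le\eta_k$. These frames stay in a compact set as $k\to\infty$. So for some $A,A'$ we have $W^{h,A}=W'^{\,h,A'}+\xi\cdot x$ in $Q_1$, and $\xi=0$ by \eqref{point}.

Thus $W'=W^{1,G_h}$ on sets which exhaust $\R^n\times(-\infty,0]$ as $h\to\infty$. The matrices $G_h$ and $G_h^{-1}$ are bounded, since $W(G_hx,0)=W'(x,0)$ on a fixed ball and both functions are positive for $x\ne0$. Passing to a subsequence gives $W'=W^{1,G}$.

\emph{Self-similarity.} Since $W^{h,I}\in\mathcal A$, we have $W^{h,G}=W$ for some $G$. By radial symmetry we may take $G=\alpha(h)I$. The number $\alpha(h)>0$ is determined by $W(\sqrt h\,\alpha(h)e_1,0)=hW(e_1,0)$. So $\alpha$ is continuous and multiplicative, and hence a power of $h$. By Lemma \ref{frames}, $\alpha(1/4)^{2np}=1+O(\eps)$. This gives \eqref{ss} with $a=1+O(\eps)$.

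The speed of $W$ satisfies
$$w\big(\sqrt h\,\alpha(h)x,\ h^{1/a}\tau\big)=h^{1-1/a}w(x,\tau).$$
It is bounded near the origin, so $a\ge1$. Suppose $a=1$. Then $w(\cdot,0)$ is constant, and this constant is the maximum of $w$, because $w_\tau\ge0$. By the strong maximum principle for \eqref{weq}, $w$ is constant off the axis. This contradicts \eqref{wzero}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmA}.}
Define $b$ by $h^{b/a}=\sqrt h/\alpha(h)$. Then $a-1=np(a-2b)$, and $a>1$ gives $b>\frac12$. Let $\V(\cdot,t)$ be the Legendre transform of $W(\cdot,pt)$. By \eqref{ss} it is a self-similar solution of \eqref{model} of the stated form. The subdifferential of $W(\cdot,\tau)$ at $0$ is a ball of radius $R_0|\tau|^b$, and $R_0>0$ by \eqref{F1}.

Assume (A1)--(A2), and place the origin at a point $y_0\in F_{T^*}$. By Proposition \ref{entry}, for large $p$ some rescaling $u_2$ of $u(x,T^*+\tau/p)$ satisfies the hypotheses of Corollary \ref{iter}. By \eqref{point}, $F_{T^*}=\{y_0\}$.

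Apply Corollary \ref{iter} with $u_1=W$ and $A_k=\alpha(h_k)I$. Put $E_k=A_k'/\alpha(h_k)$. Since the matrices $A_k$ are scalar, \eqref{rec} becomes $E_{k+1}=E_kG_k$. So $E_k$ converges to an invertible matrix $E$, with error $O(2^{-k})$. By \eqref{decay} and \eqref{ss},
\begin{equation}\label{final}
d_1\big(W,\ u_2^{h_k,\alpha(h_k)E_k}\big)\le\eta_k .
\end{equation}
Let $\xi_k$ be the vector in \eqref{dist}, and let $F(\tau)$ be the subdifferential of $u_2(\cdot,\tau)$ at $0$. Taking subdifferentials at $0$ in \eqref{final}, we get
$$B_{R_0(|\tau|-\eta_k)^b}\ \subset\ h_k^{-b/a}E_k^T\,F\big(h_k^{1/a}|\det E_k|^{-2p}\tau\big)+\xi_k\ \subset\ \overline B_{R_0(|\tau|+\eta_k)^b}$$
for $-\frac12\le\tau\le-\eta_k$. The second inclusion also holds at $\tau=0$, and gives $|\xi_k|\le R_0\eta_k^b$.

Let $\tau$ range over $[-\frac12,-\frac18\theta^2]$, and let $k$ range over all large integers. Since $h_{k+1}^{1/a}\ge\theta^2h_k^{1/a}$, the corresponding times cover an interval ending at $0$. So $|\tau|^{-b}F(\tau)$ converges to an ellipsoid, with an error bounded by a positive power of $|\tau|$. The sets $F(\tau)$ are the flat sides $F_t-y_0$, up to a fixed linear map and a fixed affine change of time. This proves (i).

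By \eqref{final}, $u_2^{h_k,\alpha(h_k)E}\to W$ uniformly in $Q_{1/2}$. Given a compact set and a small $h$, choose $k$ so that $h_k$ exceeds $h$ by a large but bounded factor, and use \eqref{ss}. This shows that $u_2^{h,\alpha(h)E}\to W$ locally uniformly in $\R^n\times(-\infty,0]$ as $h\to0$. Since $W$ grows superlinearly, the Legendre transforms converge locally uniformly as well. By \eqref{ss}, the fixed rescaling from $u$ to $u_2$ can be absorbed into $h$ and $E$. This gives (ii), with $s=h^{1/a}$ and $A=E^{-T}$. \qed

\medskip
Corollary \ref{corA} follows from Theorem \ref{thmA} and Lemma \ref{corner}.

\section{Flat sides that disappear as simplices}\label{s7}

In this section $p>\frac1n$ is arbitrary. Chopp, Evans and Ishii \cite{CEI} observed that the rim of a flat side waits when the hypersurface is smooth. We make a corner of the rim wait until the flat side is gone.

For $y\in F_0$ let
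$$\Theta(y)=\sup\{\varrho(t)\ |\ y\in F_t\}.$$
Then $F_t=\{\Theta\ge\varrho(t)\}$. By \eqref{concave}, the set $\{(X,\varrho(t))\,|\,X\in\K_t\}$ is convex. So $\Theta$ is concave.

Write $\K_0=\{g\le1\}$, where $g$ is the gauge function with respect to an interior point. Let $\phi\ge0$ be a smooth convex function on $\R^n$. For small $\eps>0$, the convex body $\{g+\eps\phi(y)\le1\}$ has flat side $F_0\cap\{\phi=0\}$. Let $\Theta_\eps$ be the corresponding function.

\begin{lemma}\label{stab}
Suppose $T^*<T_e$. Then $\Theta_\eps\le\Theta$. As $\eps\to0$, $\Theta_\eps\to\Theta$ locally uniformly in the interior of $F_0\cap\{\phi=0\}$.
\end{lemma}

\begin{proof}
The inequality is the comparison principle. Let $y$ be an interior point, and let $\varrho(t_1)<\Theta(y)$. Some ball $B_{2r}(y)$ lies in $F_{t_1}\cap\{\phi=0\}$. By continuous dependence on the initial body, the perturbed graph tends to $0$ uniformly on $B_r(y)\times[0,t_1]$. Lemma \ref{wait} gives $\Theta_\eps(y)\ge\varrho(t_1)$ for small $\eps$. Finally, pointwise convergence of concave functions is locally uniform.
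\end{proof}

\noindent{\bf Proof of Theorem \ref{thmB}.}
Since $F_{T^*}$ has empty interior, $\Theta$ is not constant in the interior of $F_0$. So it is differentiable at some interior point $y_1$, with $\ell_1:=-D\Theta(y_1)\ne0$. Choose a closed simplicial cone $\mathcal C$, with nonempty interior, such that $\ell_1\cdot y\ge2c|y|$ on $\mathcal C$ for some $c>0$. Let $\phi\ge0$ be a smooth convex function whose zero set is $\mathcal C$. Put
$$D_j=\{y\in\mathcal C\ |\ |y|\le1,\ \dist(y,\p\mathcal C)\ge1/j\}.$$

We construct inductively the bodies
$$\K^j=\Big\{g+\sum_{i<j}\eps_i\,\phi(y-y_i)\le1\Big\},$$
with initial flat sides $F^j$ and functions $\Theta^j$. The $\eps_i$ are always taken so small that $T^*<T_e$ persists, also in the limit. The point $y_j$ will be an interior point of $F^j$ at which $\Theta^j$ is differentiable. Write $\ell_j=-D\Theta^j(y_j)$ and $m_j=\Theta^j(y_j)$.

Given $\K^j$ and $y_j$, choose $r_j\in(0,1/j)$ so small that $\overline{B_{r_j}}(y_j)$ lies in the interior of $F^j$ and
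\begin{equation}\label{lower}
\Theta^j(y)>m_j-\ell_j\cdot(y-y_j)-r_j/j\quad\text{on }y_j+r_jD_j .
\end{equation}
Next choose $\eps_j$ and $y_{j+1}$ so that:
\begin{itemize}
\item for every $i\le j$, the $i$-th inequality \eqref{lower} holds with $\Theta^{j+1}$ in place of $\Theta^i$;
\item for every $i\le j$, the set $y_i+r_iD_i$ lies in the interior of $y_{j+1}+\mathcal C$;
\item $|y_{j+1}-y_j|\le2^{-j}$ and $|\ell_{j+1}-\ell_j|\le2^{-j}c$.
\end{itemize}
To do this, first pick an interior point $y'$ of $F^{j+1}=F_0\cap(y_j+\mathcal C)$, close to $y_j$, at which $\Theta^j$ is differentiable. Its gradient there is close to $-\ell_j$. Then take $\eps_j$ small, and let $y_{j+1}$ be a point of differentiability of $\Theta^{j+1}$ close to $y'$. The three requirements follow from Lemma \ref{stab}, together with the convergence of gradients of concave functions at points where the limit is differentiable.

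Let $y_0=\lim y_j$ and $\ell=\lim\ell_j$. We have $\ell_j\cdot y\ge c|y|$ on $\mathcal C$ for all $j$. If the $\eps_j$ are small enough, the body $\K^\infty=\bigcap\K^j$ is as close to $\K_0$ as we wish. When $\M_0$ is smooth, the boundary of $\K^\infty$ is smooth and close to $\M_0$ in $C^\infty$. The initial flat side of $\K^\infty$ is $F_0\cap(y_0+\mathcal C)$, and on it $\Theta^\infty=\lim\Theta^j$.

By concavity and \eqref{lower},
$$\Theta^\infty\le m_j-\ell_j\cdot(y-y_j)\quad\text{everywhere},\qquad
\Theta^\infty\ge m_j-\ell_j\cdot(y-y_j)-r_j/j\quad\text{on }y_j+r_jD_j .$$
Hence $\varrho_*:=\max\Theta^\infty=m_j-O(r_j/j)$, and every maximum point is within $O(r_j/j)$ of $y_j$. So the flat side disappears at the single point $y_0$, which is on its initial rim. The same two inequalities show that, along $s=cr_j$,
$$s^{-1}\big(\{\Theta^\infty\ge\varrho_*-s\}-y_0\big)\to\mathcal C\cap\{\ell\cdot y\le1\}.$$
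The limit is a simplex. By concavity, the sets on the left increase as $s$ decreases. So the convergence holds as $s\to0$ without restriction. Finally, $\varrho_*-\varrho(t)$ is asymptotic to a positive multiple of $T^*-t$. \qed

\end{document}
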